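\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\lp}{\triangle}
\newcommand{\tu}{\tilde u}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nrm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Breakdown of the Ohkitani model]{On finite-time breakdown of the Ohkitani model in Sobolev spaces of arbitrary order}
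\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies the Ohkitani model, the logarithmic endpoint of the generalized surface quasi-geostrophic family, on the torus. The model is locally solvable in Sobolev spaces whose exponent decreases with time, and it has been conjectured to be globally regular. We show that global regularity fails in $H^s$ for every $s>3$: for a generic datum, no solution with Lipschitz velocity exists past the time $M^{-1}\log\frac{s-1}{2}$, where $M$ is the largest expansion rate at the saddle points of the datum. The constant $M$ is the exact exponential rate at which regularity is lost. For generic $C^\infty$ data, the velocity gradient either blows up in finite time or outgrows any prescribed function of time. If the logarithm is raised to a power greater than one, then generic $C^\infty$ data admit no solution with Lipschitz velocity on any time interval. The proofs adapt the protean system and the time-dependent frequency weights of Kumar and Martinez.
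\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} Ohkitani model, generalized SQG equation, finite-time breakdown, loss of regularity, protean system}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the lifespan of solutions to the following active scalar equation on $\TT^2=\RR^2/2\pi\ZZ^2$:
\begin{equation}\label{eq:ohk}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad \theta(0,x)=\theta_0(x),\\
u=-\nabla^\perp\Gamma\theta,\qquad \Gamma=\gamma(\Lambda),\qquad \gamma(r)=\log^\mu(10+r),
\end{cases}
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $\mu\ge1$. The case $\mu=1$ is the \emph{Ohkitani model}, and it is our main concern.

Replacing $\Gamma$ by $\Lambda^{\beta-2}$ gives the generalized surface quasi-geostrophic (gSQG) family, which contains the 2D Euler equation ($\beta=0$) and the SQG equation ($\beta=1$). The nonlinearity vanishes at $\beta=2$, and a logarithmic law emerges when time is rescaled in the limit $\beta\to2$. K. Ohkitani \cite{Ohk} identified this limit and, on numerical grounds, conjectured that it is globally regular; see also \cite{CCCGW,CJNO}.

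The rigorous theory has so far been local. Chae, Constantin, C\'ordoba, Gancedo and Wu \cite{CCCGW} obtained local solutions in the presence of fractional dissipation. Kumar and Martinez \cite{KM} showed that logarithmic dissipation of order greater than $\mu+1/2$ suffices in the borderline space $H^3$. For the inviscid equation with $\mu=1$, Chae, Jeong, Na and Oh \cite{CJNO} constructed local solutions in $H^{s(t)}$, where $s(t)>4$ is decreasing. Chae, Jeong and Oh \cite{CJO} proved norm inflation and non-existence in a fixed space $H^s$. The latter result does not prevent a solution from living forever in a slightly larger Sobolev space. To our knowledge, it has been open whether the solutions of \cite{CJNO} are global, and whether smooth data have local solutions when $\mu>1$.

We answer both questions in the negative. For $\mu=1$ and every $s>3$, a generic datum in $H^s$ breaks down in finite time, in the sense that no solution with Lipschitz velocity exists beyond an explicit time. For $\mu>1$, breakdown is instantaneous, even for generic $C^\infty$ data. We do not decide Ohkitani's conjecture for $C^\infty$ data with $\mu=1$. We do show that if it holds there, then no prescribed growth rate can accompany it. These results concern data of arbitrarily high regularity, in contrast with the loss of regularity known for gSQG in supercritical spaces (see, e.g., \cite{CLM}).

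The following heuristic motivates the proof. A wave of frequency $\xi$ riding on $\theta$ travels with velocity $u+\gamma(|\xi|)\nabla^\perp\theta$. At a saddle point of $\theta$ with $\det\nabla^2\theta=-M^2$, its frequency therefore obeys $\frac{d}{dt}\log|\xi|\simeq M\log^\mu|\xi|$, while its amplitude is unchanged. Since $\theta$ is rearranged by an area-preserving flow, the saddle persists and $M$ is conserved. For $\mu=1$, a wave of frequency $n$ and amplitude $n^{-\kappa}$ thus has frequency $n^{e^{Mt}}$ at time $t$. Its second derivatives are large once $2e^{Mt}>\kappa$, and this time does not depend on $n$.

Several classical ideas enter. Plane waves on linear flows, and their growth at hyperbolic points, are studied in \cite{CC,FV}. The role of saddles in SQG goes back to \cite{CMT}. A regularity exponent that decays exponentially in time appears in the work of Bahouri and Chemin \cite{BC} on log-Lipschitz transport. Detecting frequency growth by testing against wave packets is due, in this context, to Jeong and Oh \cite{JO} and to \cite{CJO}, where the backgrounds are shear flows. We also use escape functions at a hyperbolic point, as in \cite{GS}, and a category argument for growth in the spirit of \cite{Hani}.

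\subsection{The Protean System}
Kumar and Martinez \cite{KM}, building on \cite{JKM}, reduce the well-posedness theory of the gSQG family to a single linear conservation law, which they call the protean system. At $\beta=2$, its flux is $F_q(\phi)=(\nabla^\perp\Gamma q)\phi+\Gamma((\nabla^\perp\phi)q)$. For $q=-\theta$, and without dissipation, it reads
\begin{equation}\label{eq:protean}
\partial_t\phi+u\cdot\nabla\phi+\Gamma(b\cdot\nabla\phi)=0,\qquad b=\nabla^\perp\theta.
\end{equation}
Its generator is skew-adjoint up to a commutator of lower order. Energy estimates consequently lose only logarithms. In \cite{KM}, these are balanced against mild dissipation and a frequency weight that changes with time.

We use the same structure to prove breakdown. Equation \eqref{eq:protean} is the adjoint of
\begin{equation}\label{eq:lin}
\partial_tv+u\cdot\nabla v+b\cdot\nabla\Gamma v=0,
\end{equation}
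which governs the high frequencies $v$ of $\theta$. We draw three consequences. First, a time-dependent weight that also depends on position and direction shows that frequencies cannot grow faster than they do at the strongest saddle (Section \ref{sect:front}). Second, a sign-changing weight shows that $u$ and $b$ are nearly linear at that saddle, with a power gain, although $u$ is only assumed to be Lipschitz (Section \ref{sect:saddle}). Third, these two facts allow us to test $\theta$ against solutions of \eqref{eq:protean} with linear coefficients, which shows that the maximal growth is attained (Section \ref{sect:test}).

\section{Mathematical Preliminaries}

The scalar $\theta$ is always real with mean zero, and function spaces are understood accordingly. Functions on $\TT^2$ are identified with periodic functions on $\RR^2$. We write $\nabla^\perp=(-\partial_2,\partial_1)$, $\langle z\rangle=(1+|z|^2)^{1/2}$ and
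\[
a(y,D)f(y)=\sum_{\xi\in\ZZ^2}a(y,\xi)\hat f(\xi)e^{i\xi\cdot y}=\int_{\RR^2}k_a(y,z)f(y-z)\,dz,\qquad k_a(y,z)=\frac1{(2\pi)^2}\int e^{iz\cdot\xi}a(y,\xi)\,d\xi .
\]
For a vector field $c$, we set $(\nabla c)_{ij}=\partial_jc_i$ and
\[
H_c=c\cdot\nabla_y-\big((\nabla c)^T\xi\big)\cdot\nabla_\xi .
\]

\subsection{Littlewood--Paley decomposition}
Fix a smooth, radial, radially nonincreasing $\psi$ with $\psi=1$ for $|\xi|\le1$ and $\psi=0$ for $|\xi|\ge2$. Let $S_\lam=\psi(D/\lam)$. For dyadic $\lam\ge1$, let $\lp_\lam=S_\lam-S_{\lam/2}$, with symbol $\varphi_\lam$. Sums over $\lam$ and $\nu$ are dyadic.

\subsection{Lipschitz solutions}
A \emph{Lipschitz solution on $[0,T]$ with bound $K$} is a distributional solution $\theta\in C([0,T];L^2)$ of \eqref{eq:ohk} with $\sup_t\nrm{\nabla u(t)}_{L^\infty}\le K$.

\begin{Lem}\label{lem:basic}
Such a solution satisfies, for dyadic $\lam\geq1$,
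\begin{equation}\label{eq:basic}
\nrm{\lp_\lam\theta}_{L^\infty}\le\frac{CK}{\lam^2\gamma(\lam)},\qquad \nrm{(I-S_\lam)u}_{L^\infty}\le\frac{CK}\lam,\qquad \nrm{(I-S_\lam)\nabla^2\theta}_{L^\infty}\le\frac{CK}{\gamma(\lam)}.
\end{equation}
The set of Lipschitz solutions on $[0,T]$ with bound $K$ is compact in $C([0,T];C^2)$.
\end{Lem}

\begin{proof}
The first two bounds are Bernstein inequalities. For the third, summation by parts gives
\[
\frac{1-\psi(\xi/\lam)}{\gamma(|\xi|)}=-\frac{\psi(\xi/\lam)}{\gamma(2\lam)}+\sum_{\nu\ge2\lam}\psi(\xi/\nu)\Big(\frac1{\gamma(\nu)}-\frac1{\gamma(2\nu)}\Big)+\sum_{\nu\ge2\lam}\varphi_\nu(\xi)\Big(\frac1{\gamma(|\xi|)}-\frac1{\gamma(\nu)}\Big).
\]
Each summand has a kernel of $L^1$ norm at most $C/(\gamma(\nu)\log\nu)$, so the total is at most $C/\gamma(\lam)$. We apply this multiplier to $\nabla^2\Gamma\theta$, which is bounded by $CK$. Thus $\theta(t)$ lies in a fixed compact subset of $C^2$. Since $\partial_t\theta$ is bounded, the Arzel\`a--Ascoli theorem applies. Convergence in $C^2$ implies uniform convergence of $u$, so limits are again solutions with bound $K$.
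\end{proof}

\subsection{The saddle rate}
For $f\in C^2(\TT^2)$, define
\begin{equation}\label{def:M}
M(f)=\max\Big\{\sqrt{(-\det\nabla^2f(x))_+}\ :\ \nabla f(x)=0\Big\}.
\end{equation}
Morse functions form an open dense subset of $C^\infty$ and of $H^s$, $s>3$. On this set $M$ is continuous. It is also positive, because a Morse function on the torus has a saddle.

\begin{Lem}\label{lem:invariant}
Let $\theta$ be a Lipschitz solution and $\Phi_t$ the flow of $u$. Then $\Phi_t$ maps the critical points of $\theta_0$ onto those of $\theta(t)$ and preserves $(-\det\nabla^2\theta)_+$ at these points. In particular, $M(\theta(t))=M(\theta_0)$.
\end{Lem}

\begin{proof}
The map $\Phi_t$ is bi-Lipschitz, preserves area, and satisfies $\theta(t)\circ\Phi_t=\theta_0$. It therefore preserves the property $\theta_0(x)-\theta_0(x_0)=o(|x-x_0|)$. Let $x_0$ be critical. Along a sequence $r\to0$, the maps $r^{-1}(\Phi_t(x_0+ry)-\Phi_t(x_0))$ converge locally uniformly to a bi-Lipschitz, area-preserving map of $\RR^2$. This map fixes $0$ and conjugates the two Hessian forms. For a symmetric matrix $A$ and any bounded neighborhood $O$ of $0$, the ratio
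\[
\frac{|\{y\in O:|\tfrac12y\cdot Ay|<h\}|}{h\log(1/h)}
\]
tends, as $h\to0$, to $4/\sqrt{-\det A}$ if $\det A<0$, to $0$ if $\det A>0$, and to $\infty$ if $\det A=0$. The two Hessians give the same limit, which proves the claim.
\end{proof}

The next lemma says that the flow of $\nabla^\perp f$ expands covectors no faster than it does at the strongest saddle, provided that lengths are measured suitably. It is proved in Appendix \ref{app:norm}.

\begin{Lem}\label{lem:norm}
Let $f\in C([0,T];C^2)$ and $M'>\sup_tM(f(t))$. There is a function $h(t,y,\xi)$, smooth for $\xi\ne0$ and homogeneous of degree zero in $\xi$, such that $H_{\nabla^\perp f(t)}(\log|\xi|+h)<M'$ everywhere.
\end{Lem}

\subsection{Asymptotic notation}\label{sect:notation}
We will consider sequences indexed by $n\to\infty$, and we put $L=\log n$. We write $X\lessapprox X'$ if $X\le n^{o(1)}X'$, and $X\approx X'$ if $X\lessapprox X'\lessapprox X$. A quantity is \emph{negligible} if it is $O(n^{-p})$ for every $p$. These statements are uniform in time and in any other variables present.

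We use the following diagonal principle. Suppose that $X_n(k)\ge0$ is nonincreasing in $k$ and that $X_n(n^\delta)$ is negligible for each $\delta>0$. Then $X_n(k_n)$ is negligible for some $2\le k_n=n^{o(1)}$.

\section{Statements of Main Results}

We first record the local theory, together with an upper bound on the rate at which regularity is lost. For $s>4$, local existence with a decreasing exponent is due to \cite{CJNO}.

\begin{Thm}\label{thm:local}
Let $\mu=1$, $s>3$ and $\theta_0\in H^s$.
\begin{enumerate}
\item[(i)] There is $T>0$, depending only on $s$ and a bound for $\nrm{\theta_0}_{H^s}$, and a solution in $L^\infty(0,T;H^{(s+3)/2})$. It is the only Lipschitz solution on $[0,T]$ with datum $\theta_0$.
\item[(ii)] For every $T>0$, any Lipschitz solution on $[0,T]$ with datum $\theta_0$ belongs to $L^\infty(0,T;H^\sigma)$ for all $\sigma<se^{-M(\theta_0)T}$.
\end{enumerate}
\end{Thm}

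Our main result is that, generically, this loss occurs and destroys the solution.

\begin{Thm}\label{thm:main}
Let $\mu=1$ and $s>3$. There is a dense $G_\delta$ subset of $H^s$ whose elements $\theta_0$ have the following properties. One has $M(\theta_0)>0$, and \eqref{eq:ohk} has no Lipschitz solution on $[0,T]$ if
\begin{equation}\label{eq:lifespan}
T>\frac1{M(\theta_0)}\log\frac{s-1}2 .
\end{equation}
Moreover, if a solution belongs to $L^\infty(0,T;C^r)$ with $r>2$, then $r\le(s-1)e^{-M(\theta_0)T}$.
\end{Thm}

For higher powers of the logarithm, there is no local theory even for smooth data.

\begin{Thm}\label{thm:super}
Let $\mu>1$, and let $X$ be $C^\infty$ or $H^s$ with $s>3$. For all $\theta_0$ in a dense $G_\delta$ subset of $X$, equation \eqref{eq:ohk} has no Lipschitz solution on $[0,T]$ for any $T>0$.
\end{Thm}

Both theorems follow from an instability statement for trigonometric polynomials. For $r\ge2$, let $\cK(T,K,r)$ be the set of data that admit a Lipschitz solution on $[0,T]$ with bound $K$ such that
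\begin{equation}\label{eq:holder}
\sup_{t\le T}\nrm{\lp_\lam\theta(t)}_{L^\infty}\le K\lam^{-r}\quad\text{for all }\lam .
\end{equation}
By Lemma \ref{lem:basic}, this set is closed in $L^2$, and for $r=2$ condition \eqref{eq:holder} is automatic after multiplying $K$ by a constant.

\begin{Thm}\label{thm:instab}
Let $\mu\ge1$, $s>3$, $r\ge2$ and $T,K>0$. Let $\theta_0$ be a trigonometric polynomial with $M(\theta_0)>0$. If $\mu=1$, assume that $re^{M(\theta_0)T}>s-1$. Then every $H^s$ neighborhood of $\theta_0$ contains a trigonometric polynomial outside $\cK(T,K,r)$.
\end{Thm}

\begin{Rmk}
The data in Theorem \ref{thm:main} may be arbitrarily small, and arbitrarily close to any given function. By Theorem \ref{thm:local}(i), the maximal solution that is locally bounded in some $H^\sigma$, $\sigma>3$, has finite lifespan and is unbounded in every $H^\sigma$, $\sigma>3$. Since $H^\sigma\subset C^{r}$ for $r<\sigma-1$, taking $s$ large shows that $M(\theta_0)$ can be replaced neither by a smaller constant in Theorem \ref{thm:local}(ii), nor by a larger one in the last assertion of Theorem \ref{thm:main}, on any time interval where solutions exist.
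\end{Rmk}

\begin{Rmk}
The bound \eqref{eq:lifespan} diverges as $s\to\infty$, and we do not prove breakdown from $C^\infty$ data when $\mu=1$. Also, Theorem \ref{thm:main} excludes every continuation with $\nabla u\in L^\infty_{t,x}$, but it does not say whether $\nrm{\nabla u(t)}_{L^\infty}$ diverges as the last Lipschitz time is approached from below.
\end{Rmk}

These theorems are proved in Section \ref{sect:proofs}. We first explain what they imply for smooth solutions.

\section{Application to Smooth Solutions: Growth at Arbitrary Rates}

Let $\mu=1$ and $\theta_0\in C^\infty$. By Theorem \ref{thm:local}, there is a unique maximal solution on an interval $[0,T_*)$ that is Lipschitz on compact subintervals, and it is smooth. If $T_*<\infty$, then $\nabla u$ is unbounded. Indeed, otherwise the solution would extend to $[0,T_*]$, would be bounded in $H^4$ by part (ii), and could be continued by part (i).

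\begin{Thm}\label{thm:smooth}
Let $\mu=1$ and let $G:[0,\infty)\to[1,\infty)$ be nondecreasing. For all $\theta_0$ in a dense $G_\delta$ subset of $C^\infty$,
\[
\limsup_{t\to T_*}\frac{\nrm{\nabla u(t)}_{L^\infty}}{G(t)}=\infty .
\]
\end{Thm}

\begin{proof}
If the conclusion fails for $\theta_0$, then $T_*=\infty$ and $\theta_0$ belongs to the closed set
\[
\mathcal F_K=C^\infty\cap\bigcap_{T>0}\cK(T,KG(T),2)
\]
for some integer $K$. Every nonempty open subset of $C^\infty$ contains all smooth functions in some $H^s$ ball, $s>3$, centered at a Morse trigonometric polynomial $f$. Choose $T$ with $2e^{M(f)T}>s-1$. By Theorem \ref{thm:instab}, the open set is not contained in $\mathcal F_K$. Hence each $\mathcal F_K$ is nowhere dense, and Baire's theorem applies.
\end{proof}

In particular, the double exponential bound known for the 2D Euler equation has no analogue for \eqref{eq:ohk}, however many exponentials are allowed.

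\section{Commutator Estimates}\label{sect:comm}

Let $\theta$ be a Lipschitz solution with bound $K$. We treat two settings at once, a global one and one centered at a critical point:
\begin{enumerate}
\item[(G)] $\Omega=\TT^2$, $x(t)=0$, and $\rho=w=\ell=1$.
\item[(S)] $\Omega=\RR^2$, $x(t)=\Phi_t(x_0)$ with $\nabla\theta_0(x_0)=0$, $0<\rho\le1$, $w(y)=\rho^{-2}\langle y/\rho\rangle^{-3}$, and $\ell(y)=\rho+|y|$.
\end{enumerate}
Put $\vt(t,y)=\theta(t,x(t)+y)$, $b=\nabla^\perp\vt$ and $\tu=-\nabla^\perp\Gamma\vt-\dot x$. In (S), both $b$ and $\tu$ vanish at $y=0$. In both settings,
\[
\partial_t\vt+\tu\cdot\nabla\vt=0,\qquad |b|+|\tu|\le C\ell,\qquad \int_\Omega w\le C.
\]
We write $\langle f,g\rangle=\int_\Omega fg$ and $\nrm f_w^2=\int_\Omega w|f|^2$. For a real symbol $a$, we define
\[
\cQ(a)=\re\langle a(y,D)\vt,\vt\rangle .
\]

\subsection{Estimates on a dyadic shell}
Let $\lam\ge256$ be dyadic, with $\lam\rho\ge1$. Let $\cS_\lam$ denote the class of real symbols supported in $\lam/2\le|\xi|\le2\lam$ with $|\nabla_y^i\nabla_\xi^ja|\le C_{ij}\,w\,\ell^{-i}\lam^{-j}$. Constants below may depend on $K$ and the $C_{ij}$, and $p$ denotes an arbitrary positive integer. Set
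\[
P_\lam=S_{16\lam}-S_{\lam/32},\qquad f=P_\lam\vt,\qquad d_\lam=\sum_{\nu\ge\lam/128}\frac\lam\nu\nrm{\lp_\nu\vt}_w .
\]
Then $\nrm f_w\le Cd_\lam\le C\lam^{-2}$.

We say that an operator $A$ has \emph{size} $m(y)$ if $|Ag(y)|\le C_p\,m(y)\int\lam^2\langle\lam z\rangle^{-p}|g(y-z)|\,dz$ for all $p$. Because $\lam\rho\ge1$, translation by $z$ changes $w$ and $\ell$ by at most a factor $C\langle\lam z\rangle^3$. Hence sizes formed from $w$ and $\ell$ multiply under composition. Operators of size $1$ are bounded for $\nrm\cdot_w$, and operators of size $w$ satisfy $|\langle Ag,g'\rangle|\le C\nrm g_w\nrm{g'}_w$.

If $a\in\cS_\lam$, then $A=a(y,D)$ has size $w$. Let $P=\pi(D/\lam)$, with $\pi$ in a bounded subset of $C_c^\infty$. Taylor expansion of $k_a$ in its first variable shows that
\begin{equation}\label{eq:PA}
[P,A]\ \text{has size}\ \frac w{\lam\ell},
\end{equation}
and that $(I-P)A$ has size $w(\lam\rho)^{-p}$ if $\pi=1$ on $\{1/4\le|\xi|\le4\}$. Consequently, if $g'$ has no spectrum in $\{\lam/8\le|\xi|\le8\lam\}$, then
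\begin{equation}\label{eq:off}
Ag'=0,\qquad |\langle Ag,g'\rangle|\le C_p(\lam\rho)^{-p}\nrm g_{L^\infty}\nrm{g'}_{L^\infty}.
\end{equation}
In particular,
\begin{equation}\label{eq:Qf}
\cQ(a)=\re\langle Af,f\rangle+O((\lam\rho)^{-p}),\qquad |\langle Af,f\rangle|\le Cd_\lam^2 .
\end{equation}

We begin with a form of G\aa rding's inequality.

\begin{Lem}\label{lem:garding}
If $a\in\cS_\lam$ and $a\ge c_0w\varphi_\lam^2$ for a constant $c_0\ge0$, then
\[
\cQ(a)\ge c_0\nrm{\lp_\lam\vt}_w^2-C(\lam\rho)^{-1/2}d_\lam^2-C_p(\lam\rho)^{-p}.
\]
\end{Lem}

\begin{proof}
Since $[\lp_\lam,w]$ has size $w/(\lam\rho)$, the quantity $\cQ(w\varphi_\lam^2)$ equals $\nrm{\lp_\lam\vt}_w^2$ up to the stated errors. So we may take $c_0=0$.

Let $d=(\rho/\lam)^{1/2}$. Choose a partition of unity $\sum\chi_m^2=1$ with bounded overlap, where $\chi_m$ is supported within $Cd$ of a point $y_m$ and $|\nabla\chi_m|\le C/d$. Since $|1-\sum\chi_m(y)\chi_m(y-z)|\le C|z|/d$, we may replace $\langle Af,f\rangle$ by $\sum\langle A\chi_mf,\chi_mf\rangle$ at the cost $C(\lam d)^{-1}\nrm f_w^2$. Replacing $A$ by $a(y_m,D)$ in the $m$th term costs $C(d/\rho)\nrm f_w^2$ in total. The resulting terms are nonnegative by Plancherel's theorem.
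\end{proof}

Next, let $\mb(t,y)$ be a smooth vector field with $|\nabla^i\mb|\le C_i'\,\ell^{1-i}$ for $i\ge0$. It will serve as an approximation of $b$. For $\eps>0$, let
\[
\Omega_\eps=\big\{y\in\Omega:\ \ell^{-1}|b-\mb|+|\nabla b-\nabla\mb|>\eps\big\}.
\]
Inside a symbol, $\gamma$ stands for $\gamma(|\xi|)$.

\begin{Lem}\label{lem:comm}
For time-independent $a\in\cS_\lam$,
\[
\Big|\frac d{dt}\cQ(a)-\cQ(\gamma H_\mb a)\Big|\le C\gamma(\lam)\Big[\Big(\eps+\frac1{\log\lam}\Big)d_\lam^2+\lam^{-4}\int_{\Omega_\eps}w\Big]+C_{p,\mb}\,\gamma(\lam)(\lam\rho)^{-p}.
\]
Here $C$ is independent of $\eps$ and depends on $\mb$ only through $C_0'$ and $C_1'$.
\end{Lem}

\begin{proof}
Let $S=S_{\lam/256}$ and $v=(I-S)\vt$. Since $-\nabla^\perp\Gamma v\cdot\nabla S\vt=Sb\cdot\nabla\Gamma v$, we have
\begin{equation}\label{eq:split}
\tu\cdot\nabla\vt=S\tu\cdot\nabla S\vt+S\tu\cdot\nabla v+Sb\cdot\nabla\Gamma v+\Div\big(v\,(I-S)\tu\big).
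\end{equation}
Therefore
\[
\partial_t\vt=-S\tu\cdot\nabla f-Sb\cdot\nabla\Gamma f-g-g',\qquad g=P_\lam\Div\big(v\,(I-S)\tu\big),
\]
where all terms are bounded and $g'$ has no spectrum in $\{\lam/8\le|\xi|\le8\lam\}$. Expand $v=\sum_{\nu\ge\lam/128}\lp_\nu\vt$ in $g$. For $\nu\ge256\lam$, only the part $(I-S_{\nu/8})\tu$ of the velocity contributes. Thus \eqref{eq:basic} gives $\nrm g_w\le Cd_\lam$.

Write $\Gamma f=\gamma(\lam)f+Gf$, where the symbol of $G$ is $\gamma(|\xi|)-\gamma(\lam)$ times a radial cutoff to $|\xi|\sim\lam$. Then $G$ is $\gamma(\lam)/\log\lam$ times an operator $P$ as in \eqref{eq:PA}. Let $X=Sb\cdot\nabla$. The operators $X$ and $S\tu\cdot\nabla$ are antisymmetric, and $G$ is symmetric. By \eqref{eq:off},
\begin{equation}\label{eq:dQ}
\frac d{dt}\cQ(a)=\re\big\langle\big([S\tu\cdot\nabla,A]+\gamma(\lam)[X,A]+GXA-AXG\big)f,f\big\rangle+O\big(d_\lam^2+(\lam\rho)^{-p}\big).
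\end{equation}

For any vector field $c$,
\begin{equation}\label{eq:kernel}
[c\cdot\nabla,A]f=(c\cdot\nabla_ya)(y,D)f+\int k_a(y,z)\,\big(c(y)-c(y-z)\big)\cdot(\nabla f)(y-z)\,dz .
\end{equation}
For $c=S\tu$ or $c=Sb$, we have $|c|\le C\ell$ and $|\nabla c|\le C$. On functions with frequencies $O(\lam)$, this commutator therefore acts as an operator of size $w$. So the first term in \eqref{eq:dQ} is $O(d_\lam^2)$.

The last two terms combine through the cancellation that underlies the protean system:
\[
GXA-AXG=G[X,A]+[G,A]X+A[G,X].
\]
By \eqref{eq:PA}, \eqref{eq:kernel} and $|Sb|\le C\ell$, each of these three terms contributes $O(d_\lam^2\gamma(\lam)/\log\lam)$.

It remains to evaluate $\gamma(\lam)[X,A]$. By \eqref{eq:basic}, $\nrm{\nabla^2Sb}_{L^\infty}\le C\lam/\gamma(\lam)$. Replacing $c(y)-c(y-z)$ by $\nabla c(y)z$ in \eqref{eq:kernel} therefore gives
\[
\langle[X,A]f,f\rangle=\langle(H_{Sb}a)(y,D)f,f\rangle+O(d_\lam^2/\gamma(\lam)).
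\]
Also by \eqref{eq:basic}, $\ell^{-1}|Sb-b|+|\nabla Sb-\nabla b|\le C/\gamma(\lam)$. So replacing $Sb$ by $\mb$ costs
\[
C\Big(\eps+\frac1{\gamma(\lam)}\Big)d_\lam^2+C\nrm f_{L^\infty}^2\int_{\Omega_\eps}w,\qquad\text{where }\nrm f_{L^\infty}\le C\lam^{-2}.
\]
Finally, $H_\mb a\in\cS_\lam$, and replacing $\gamma(\lam)$ by $\gamma(|\xi|)$ costs $O(d_\lam^2\gamma(\lam)/\log\lam)$. We conclude using \eqref{eq:Qf} and $\gamma(\lam)\ge\log\lam$.
\end{proof}

\subsection{Frequency-weighted estimates}
We now sum over a range of frequencies, allowing $\theta$, $\rho$ and the symbols to depend on $n$. Fix $\delta,N>0$. Let $\lam_-\le\lam_+$ be dyadic, and let $\omega>0$ be a nondecreasing function, possibly depending on time, such that
\[
\omega(2r)\le C\omega(r),\qquad \rho\lam_-\ge n^\delta,\qquad \lam_++\omega(\lam_+)\le n^N .
\]
We write $a\in\cS(\omega)$ if $|\nabla_y^i\nabla_\xi^ja|\le C_{ij}\,w\,\omega(|\xi|)\ell^{-i}|\xi|^{-j}$ for $\lam_-/2\le|\xi|\le2\lam_+$, uniformly in $n$. With sums and maxima taken over $\lam_-\le\lam\le\lam_+$, set
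\begin{gather*}
\cE(a)=\sum\cQ(a\varphi_\lam),\qquad Y=\sum\omega(\lam)\nrm{\lp_\lam\vt}_w^2,\\
\cB=\frac1n+\frac{\omega(\lam_-)}{\lam_-^4}+\frac{\omega(\lam_+)}{\lam_+^4}+\max\frac{\omega(\lam)}{\lam^4}\int_{\Omega_\eps}w .
\end{gather*}

\begin{Cor}\label{cor:comm}
Let $a(t)\in\cS(\omega)$ be $C^1$ in time, and let $\eps$ and $\mb$ be fixed. For large $n$,
\begin{gather}
|\cE(a)|\le C(Y+\cB),\label{eq:E1}\\
\cE(a)\ge C^{-1}c_0Y-o(1)(Y+\cB)\quad\text{if }a\ge c_0w\,\omega(|\xi|),\ c_0\ge0,\label{eq:E2}\\
\Big|\frac d{dt}\cE(a)-\cE(\partial_ta+\gamma H_\mb a)\Big|\le CL^\mu\big((\eps+o(1))Y+L\cB\big).\label{eq:E3}
\end{gather}
The constants $C$ are independent of $\eps$, $\delta$ and the higher derivatives of $\mb$. The constant $C$ in \eqref{eq:E2} depends only on the doubling constant of $\omega$.
\end{Cor}

\begin{proof}
Young's inequality for sequences, the properties of $\omega$, and the bound $\nrm{\lp_\nu\vt}_w\le C\nu^{-2}$ for $\nu\notin[\lam_-,\lam_+]$ give $\sum\omega(\lam)d_\lam^2\le C(Y+\cB)$. Now sum \eqref{eq:Qf} and Lemmas \ref{lem:garding} and \ref{lem:comm}. There are $O(L)$ terms, with $\gamma(\lam)\le CL^\mu$ and $\log\lam\ge\delta L$, and the errors involving $(\lam\rho)^{-p}$ are negligible. The additional symbol $\gamma aH_\mb\sum\varphi_\lam$ is supported where $|\xi|\sim\lam_\pm$, so it contributes $O(L^\mu\cB)$.
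\end{proof}

\section{Analysis of the Protean System}

Throughout this section, $\theta^n$ is a sequence of Lipschitz solutions on $[0,T]$ with bound $K$, converging in $C([0,T];C^2)$ to a solution $\bar\theta$. We put $M=M(\bar\theta(0))$ and introduce the rescaled time
\[
\tau=L^{\mu-1}t .
\]
We fix $\tau_0>0$ such that $T_0:=\tau_0L^{1-\mu}\le T$ for large $n$. The index $n$ is usually suppressed.

\subsection{A priori estimates with a moving weight}\label{sect:front}

\begin{Prop}\label{prop:losing}
Let $M'>M$, and let $\mathcal Z_\tau$ be the flow of $dz/d\tau=M'z^\mu$ on $[0,\infty)$. Let $F_0$ be smooth and nondecreasing, zero on $[0,z_0]$ and constant on $[z_1,\infty)$, where $0<z_0<z_1$ and $\mathcal Z_{\tau_0}(z_1)<\infty$. Set
\[
F(\tau,z)=F_0(\mathcal Z_{-\tau}(z)),\qquad \omega(t,r)=n^{F(\tau,\,L^{-1}\log_+r)} .
\]
If $\sum_\lam\omega(0,\lam)\nrm{\lp_\lam\theta^n(0)}_{L^2}^2\le C$, then $\sum_\lam\omega(t,\lam)\nrm{\lp_\lam\theta^n(t)}_{L^2}^2\lessapprox1$ on $[0,T_0]$.
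\end{Prop}

\begin{proof}
We work in setting (G), with $\lam_-\sim n^{z_0/2}$ and $\lam_+\sim n^{1+z_1+\max F_0}$. By \eqref{eq:basic}, $\cB\le C$, and the frequencies outside $[\lam_-,\lam_+]$ contribute $O(1)$ to the sum. It suffices to bound $Y$.

By Lemmas \ref{lem:invariant} and \ref{lem:norm}, there is $h$ with $H_{\nabla^\perp\bar\theta}(\log|\xi|+h)<M'$. For small $\eps>0$, choose a smooth $\mb$ within $\eps/2$ of $\nabla^\perp\bar\theta$ in $C([0,T];C^1)$. Then $H_\mb(\log|\xi|+h)\le M'$, and $\Omega_\eps$ is empty for large $n$. Define
\[
a=n^{F(\tau,z)},\qquad z=L^{-1}(\log|\xi|+h).
\]
Then $a\in\cS(\omega)$ and $a\ge c\,\omega(t,|\xi|)$, with constants independent of $n$ and $\eps$. We have $\partial_\tau F=-M'z^\mu\partial_zF$ and $0\le\partial_zF\le C$. On our frequency range, $\gamma=L^\mu z^\mu+O(L^{\mu-1})$. Hence
\[
\partial_ta+\gamma H_\mb a\le a\,\partial_zF\,\big(-M'L^\mu z^\mu+\partial_th+M'\gamma\big)\le CL^{\mu-1}a .
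\]
Apply \eqref{eq:E2} to $a$ and to the nonnegative symbol $L^{-\mu}(CL^{\mu-1}a-\partial_ta-\gamma H_\mb a)\in\cS(\omega)$. Together with \eqref{eq:E1} and \eqref{eq:E3}, this yields
\[
Y\le C(\cE(a)+1),\qquad \frac d{dt}\cE(a)\le CL^\mu(\eps+o(1))Y+CL^{\mu+1}.
\]
Since $L^\mu T_0=\tau_0\log n$, Gronwall's inequality gives $Y\le n^{C\eps+o(1)}$. The constant $C$ is independent of $\eps$, which is arbitrary.
\end{proof}

We now specify the data. Let $\theta_0$ be a trigonometric polynomial with $M=M(\theta_0)>0$, and let $x_0$ attain the maximum in \eqref{def:M}. Choose $J_0$ such that $\nabla\nabla^\perp\theta_0(x_0)=J_0\diag(-M,M)J_0^{-1}$. Let
\[
\cC_n=\big\{\xi\in\ZZ^2:\ n/2\le|\xi|\le n,\quad 2|(J_0^T\xi)_2|\le|(J_0^T\xi)_1|\big\}.
\]
This set is symmetric, and $|\cC_n|\sim n^2$. Fix $\kappa>2$, and assume for the rest of the section that
\begin{equation}\label{eq:data}
\theta^n(0)=\theta_0+g_n,\qquad g_n(x)=\frac{n^{-\kappa}}{|\cC_n|}\sum_{\xi\in\cC_n}e^{i\xi\cdot(x-x_0)} .
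\end{equation}
Then $\bar\theta(0)=\theta_0$, and $x_0$ is a critical point of $\theta^n(0)$. Let $Z$ solve $Z'=MZ^\mu$ with $Z(0)=1$, and assume that $Z$ is finite on $[0,\tau_0]$. The frequency predicted in the introduction is
\[
R(t)=n^{Z(\tau)} .
\]

\begin{Cor}\label{cor:front}
There is $2\le k_n=n^{o(1)}$ such that, on $[0,T_0]$, the part of $\theta^n(t)$ with frequencies $|\xi|\ge k_nR(t)$ is negligible in $L^2$. Moreover, $(I-S_{k_nR})\nabla\theta^n$ and $(I-S_{k_nR})\nabla\Gamma\theta^n$ are negligible in $L^\infty$.
\end{Cor}

\begin{proof}
Given $\delta>0$, choose $1<z_0<z_1$ and $M'>M$ with $\mathcal Z_\tau(z_1)\le Z(\tau)+\delta/2$ on $[0,\tau_0]$. Then $\omega(0,\cdot)=1$ at all frequencies present in the data, while $\max F_0$ is arbitrary. So the frequencies above $n^\delta R$ are negligible in $L^2$, and the diagonal principle applies. The $L^\infty$ statements follow by interpolating Bernstein's inequality with \eqref{eq:basic}.
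\end{proof}

\subsection{Improved regularity at the saddle}\label{sect:saddle}
From now on we work in setting (S), centered on the trajectory of $x_0$ under $u^n$. These trajectories converge uniformly to the trajectory under the limiting velocity. So $\nabla b(t,0)$ converges uniformly to a continuous matrix $\bar B(t)$. By Lemma \ref{lem:invariant}, $\bar B=\bar J\diag(-M,M)\bar J^{-1}$ for a continuous $\bar J$ with $\bar J(0)=J_0$.

Given a small $\eps>0$, we choose a smooth $J(t)$ with $|J-\bar J|\le\eps$ such that
\begin{equation}\label{eq:frame}
|\mathsf B-\bar B|\le\eps/4,\qquad\text{where }\mathsf B=J\diag(-M,M)J^{-1},
\end{equation}
and we write $\zeta=J(t)^T\xi$. The matrices $J^{\pm1}$ are bounded independently of $\eps$.

Fix $0<\tau_1<\tau_0$ and put $T_1=\tau_1L^{1-\mu}$. Let $\lam_*$ be the largest dyadic number not exceeding $n^{Z(\tau_1)+1}$, and set
\[
U(t)=\nabla S_{\lam_*}\tu(t,0),\qquad B(t)=\nabla S_{\lam_*}b(t,0).
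\]
These matrices are continuous in time and uniformly bounded. By \eqref{eq:basic}, $B\to\bar B$ uniformly.

\begin{Prop}\label{prop:affine}
There is $\alpha>0$ such that, for large $n$, $\int_0^{T_1}\eta(t)\,dt\le n^{-\alpha}$, where
\[
\eta(t)=R(t)\sup_{|y|\le n^\alpha/R(t)}\big(|\tu(t,y)-U(t)y|+|b(t,y)-B(t)y|\big).
\]
\end{Prop}

\begin{proof}
\emph{Step 1: a sign-changing weight.} Let $0<\delta\le1/20$, and let $\lam_0\in[n^{1/2},\lam_*]$ be dyadic. All estimates will be uniform in $\lam_0$. Take $\rho=n^{2\delta}/\lam_0$, and let $\lam_-$ and $\lam_+$ be the least dyadic numbers above $n^{-\delta}\lam_0$ and $n^{16\delta}\lam_0$. Set
\[
m(r)=\frac{r^8}{1+r^{17/2}},\qquad \omega(r)=r^4m(r/\lam_0),\qquad \mb=\mathsf B(t)y .
\]
The functions $\nabla b$ are equicontinuous, so $\Omega_\eps\subset\{|y|\ge r_\eps\}$ for large $n$, with $r_\eps>0$ independent of $n$. Hence $\int_{\Omega_\eps}w\le C_\eps\rho\le C_\eps n^{-8\delta}$, and
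\[
\cB\le C_\eps n^{-8\delta},\qquad Y\le C .
\]
Define two symbols in $\cS(\omega)$ by
\[
a_\pm=\rho^{-2}\langle J^{-1}y/\rho\rangle^{-3}\,m(|\zeta|/\lam_0)\,(\zeta_1^4\pm\zeta_2^4).
\]
Note that $a_+\ge cw\omega$ and $|\partial_ta_-|\le C_\eps a_+$. We have $H_\mb\zeta=(M\zeta_1,-M\zeta_2)$ and $H_\mb(J^{-1}y)=\diag(-M,M)J^{-1}y$. Since $rm'/m\ge-1/2$, it follows that
\begin{gather*}
H_\mb(\zeta_1^4-\zeta_2^4)=4M(\zeta_1^4+\zeta_2^4),\qquad \big|H_\mb\log\langle J^{-1}y/\rho\rangle^{-3}\big|\le3M,\\
(\zeta_1^4-\zeta_2^4)\,H_\mb\log m(|\zeta|/\lam_0)\ge-\tfrac M2(\zeta_1^2-\zeta_2^2)^2 .
\end{gather*}
Thus $H_\mb a_-\ge\frac M2a_+$. On our frequency range $\gamma\ge cL^\mu$, so $\partial_ta_-+\gamma H_\mb a_-\ge cL^\mu w\omega$ for large $n$. We now fix $\eps$ small. Corollary \ref{cor:comm} gives, for $\cE=\cE(a_-)$,
\[
\frac{d\cE}{dt}\ge cL^\mu Y-CL^{\mu+1}n^{-8\delta},\qquad |\cE|\le C(Y+n^{-8\delta}),
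\]
with $c,C>0$ independent of $\delta$.

Let $\Theta=n^{-c_1(\tau-\tau_1)_+}$, so that $|\dot\Theta|\le c_1L^\mu\Theta$. For a small $c_1>0$, independent of $\delta$, we obtain
\[
\frac d{dt}(\Theta\cE)\ge\frac c2L^\mu\Theta Y-CL^{\mu+1}n^{-8\delta}.
\]
At time $T_0$, we have $|\Theta\cE|\le Cn^{-c_1(\tau_0-\tau_1)}$. At time $0$, \eqref{eq:data} gives $\nrm{\lp_\lam\vt}_{L^\infty}\le C\lam^{-\kappa}$, so $Y(0)\le Cn^{-(\kappa-2)/2}$. Choose $\delta$ with $8\delta\le\min\{c_1(\tau_0-\tau_1),(\kappa-2)/2\}$. Integrating over $[0,T_0]$ gives
\[
\int_0^{T_1}Y\,dt\lessapprox n^{-8\delta}.
\]

Let $\mathbf c$ denote either $\tu$ or $b$. Then $\nabla\lp_{\lam_0}\mathbf c$ is obtained from $\lp_{\lam_0}\vt$ by an operator of size $\gamma(\lam_0)\lam_0^2$. For $|y|\le\rho$, the Cauchy--Schwarz inequality bounds it by $C\gamma(\lam_0)(\rho\lam_0)Y^{1/2}$. Therefore
\begin{equation}\label{eq:gain}
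\int_0^{T_1}\sup_{|y|\le n^{2\delta}/\lam_0}|\nabla\lp_{\lam_0}\mathbf c(t,y)|\,dt\lessapprox n^{-2\delta},\qquad n^{1/2}\le\lam_0\le\lam_* .
\end{equation}

\emph{Step 2: summation.} Let $\alpha=\delta/4$ and $|y|\le n^\alpha/R$. Since $\mathbf c(0)=0$,
\[
\mathbf c(y)-\nabla S_{\lam_*}\mathbf c(0)y=\sum_\lam\big(\lp_\lam\mathbf c(y)-\lp_\lam\mathbf c(0)\big)-\sum_{\lam\le\lam_*}\nabla\lp_\lam\mathbf c(0)y .
\]
The terms with $\lam<n^{-\delta}R$ contribute at most $C\sum\lam|y|^2\le Cn^{-\delta/2}/R$. In the first sum, the terms with $\lam>n^\delta R$ contribute at most $Cn^{-\delta}/R$. There remain $O(L)$ terms, each bounded by $|y|$ times a supremum of the kind appearing in \eqref{eq:gain}. Hence $\int_0^{T_1}\eta\,dt\lessapprox n^{-\delta/2}+n^{\alpha-2\delta}$, which proves the claim.
\end{proof}

\subsection{Test functions}\label{sect:test}
Replace the coefficients in \eqref{eq:protean} by $Uy$ and $By$. In frequency variables, the resulting equation is transport along the vector field
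\[
V(t,\xi)=-\big(U(t)+\gamma(|\xi|)B(t)\big)^T\xi .
\]
Let $\Psi_{t,t'}$ denote the flow of $V$ from time $t$ to time $t'$.

\begin{Lem}\label{lem:rays}
Let $0\le t\le t_1\le T_1$.
\begin{enumerate}
\item[(i)] If $|\xi|\lessapprox R(t)$, then $\Psi_{t,t'}\xi$ exists and $|\Psi_{t,t'}\xi|\lessapprox R(t')$ for $t'\in[t,t_1]$.
\item[(ii)] If in addition $|\Psi_{t,t_1}\xi|\approx R(t_1)$, then $|\Psi_{t,t'}\xi|\approx R(t')$ on $[t,t_1]$, and $|\nabla^j\Psi_{t,t_1}(\xi)|\lessapprox R(t_1)R(t)^{-j}$ for each $j\ge1$.
\item[(iii)] If $\xi\in\cC_n$, then $|\Psi_{0,t}\xi|\approx R(t)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Use \eqref{eq:frame} with an arbitrary small $\eps$. Along a trajectory, for large $n$,
\begin{equation}\label{eq:ray}
\big|\dot\zeta-\gamma(|\xi|)(M\zeta_1,-M\zeta_2)\big|\le\big(C\eps\gamma(|\xi|)+C_\eps\big)|\zeta| .
\end{equation}
So $z=L^{-1}\log|\zeta|$ satisfies $dz/d\tau\le(M+C\eps)(z_++o(1))^\mu+o(1)$. Compare with the equation for $Z$, forward from $t$ and backward from $t_1$, and then let $\eps\to0$. This gives (i) and the first assertion of (ii).

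On a trajectory as in (ii), we have $\gamma(|\xi|)=L^\mu(Z^\mu+o(1))$ and $\nabla_\xi V=-\gamma B^T+O(L^{\mu-1})$. In the $\zeta$ coordinates, the propagator of the variational equation from $t''$ to $t'$ is thus bounded by
\[
\exp\int_{t''}^{t'}\big((M+C\eps)\gamma+C_\eps L^{\mu-1}\big)\,dt .
\]
Since $\frac d{dt}\log R=ML^\mu Z^\mu$ and $\eps$ is arbitrary, the propagator is $\lessapprox R(t')/R(t'')$. This proves the case $j=1$. For $j\ge2$, the derivative $\nabla^j\Psi_{t,t'}$ solves the same linear equation, with zero data and a source. The source is a sum of terms $\nabla_\xi^iV\,\nabla^{j_1}\Psi\cdots\nabla^{j_i}\Psi$ with $i\ge2$ and $j_1+\dots+j_i=j$. Since $|\nabla_\xi^iV|\lessapprox R(t')^{1-i}$, the source is $\lessapprox R(t')R(t)^{-j}$ by induction. Duhamel's formula gives (ii).

For (iii), let $Q=\zeta_1^2-\zeta_2^2$. Then $Q(0)\ge cn^2$ and $|\zeta|^2\ge Q$. As long as $Q\ge n$, \eqref{eq:ray} gives $\dot Q\ge2(M-C\eps)\gamma(|\xi|)Q$. Hence $z=(2L)^{-1}\log Q$ satisfies $dz/d\tau\ge(M-C\eps)(z-o(1))^\mu$. This gives the lower bound, and (i) gives the upper bound.
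\end{proof}

We call a sequence of pairs $(t,\chi)=(t_n,\chi_n)$ \emph{admissible} if $t\in[0,T_1]$, $\chi\in C_c^\infty(\RR^2)$, and
\[
|\xi|\approx R(t)\ \text{on}\ \operatorname{supp}\chi,\qquad |\nabla^j\chi|\lessapprox R(t)^{-j}\ \text{for each}\ j\ge0 .
\]
The kernel of $\chi(D)$ is then $\lessapprox R^2\langle Ry\rangle^{-p}$ for each $p$. So its $L^1$ norm is $\lessapprox1$. By the diagonal principle, its integral against $\langle y\rangle$ outside some ball of radius $n^{o(1)}/R$ is negligible. We measure the amplitude of the solution at the saddle by
\[
I(t,\chi)=\chi(D)\vt(t,0)=\sum_\xi\chi(\xi)\hat\vt(t,\xi).
\]

\begin{Prop}\label{prop:amplitude}
For every admissible sequence $(t_1,\chi_1)$,
\begin{equation}\label{eq:amplitude}
\Big|I(t_1,\chi_1)-\frac{n^{-\kappa}}{|\cC_n|}\sum_{\xi\in\cC_n}\chi_1(\Psi_{0,t_1}\xi)\Big|\lessapprox n^{-\kappa-\alpha}.
\end{equation}
\end{Prop}

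\begin{proof}
For $\sigma\ge0$, let $(P_\sigma)$ be the statement that $|I(t,\chi)|\lessapprox n^{-\sigma}$ for all admissible sequences. By selecting a worst pair for each $n$, this bound is uniform over any family that satisfies the admissibility conditions uniformly.

We will show that $(P_\sigma)$ implies \eqref{eq:amplitude} with $n^{-\sigma-\alpha}$ on the right-hand side. That estimate in turn implies $(P_{\min\{\kappa,\sigma+\alpha\}})$. Since $(P_0)$ holds, finitely many iterations give $(P_\kappa)$, and one more gives \eqref{eq:amplitude}.

Assume $(P_\sigma)$. With $k_n$ from Corollary \ref{cor:front}, define
\[
\chi(t,\xi)=\chi_1(\Psi_{t,t_1}\xi)\,\psi\Big(\frac\xi{k_nR(t)}\Big),\qquad 0\le t\le t_1 .
\]
By Lemma \ref{lem:rays}, the pairs $(t,\chi(t))$ are uniformly admissible. By Corollary \ref{cor:front}, $I(t_1,\chi(t_1))-I(t_1,\chi_1)$ is negligible. For large $n$, the fixed polynomial $\theta_0$ does not contribute to $I(0,\chi(0))$, so this quantity equals the term subtracted in \eqref{eq:amplitude}. It remains to estimate the time derivative of $I(t,\chi(t))$.

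Fix $t$. Choose $\lam\approx R(t)$ such that $|\xi|\ge100\lam$ on the support of $\chi(t)$, and put $v=(I-S_\lam)\vt$. As in \eqref{eq:split},
\[
\chi(D)(\tu\cdot\nabla\vt)=\chi(D)\big(\tu\cdot\nabla v+S_\lam b\cdot\nabla\Gamma v\big).
\]
For a constant matrix $A$ and a periodic function $g$, one has
\[
\chi(D)(Ay\cdot\nabla g)(0)=\sum_\xi\big(A^T\xi\cdot\nabla\chi(\xi)\big)\hat g(\xi),
\]
as is checked on each exponential. Since $\hat v=\hat\vt$ on the support of $\chi$, we obtain
\begin{equation}\label{eq:dI}
\frac d{dt}I(t,\chi(t))=I\big(t,(\partial_t+V\cdot\nabla)\chi\big)-\chi(D)\big[(\tu-Uy)\cdot\nabla v+(S_\lam b-By)\cdot\nabla\Gamma v\big](0).
\end{equation}
The operator $\partial_t+V\cdot\nabla$ annihilates $\chi_1\circ\Psi_{t,t_1}$. So the symbol in the first term is $\lessapprox1$ and is supported in $k_nR\le|\xi|\le2k_nR$. This term is negligible by Corollary \ref{cor:front}.

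In the second term, the bracket is bounded by $C\langle y\rangle$. Up to a negligible error, only points with $|y|\lessapprox1/R$ contribute. At such points, Corollary \ref{cor:front} shows that $R^{-1}\nabla v(t,y)$ differs negligibly from $I(t,\chi_y)$, where
\[
\chi_y(\xi)=\frac{i\xi}R\,e^{iy\cdot\xi}\Big(\psi\Big(\frac\xi{k_nR}\Big)-\psi\Big(\frac\xi\lam\Big)\Big).
\]
The same holds for $R^{-1}\nabla\Gamma v(t,y)$ and $I(t,\gamma\chi_y)$. These symbols are uniformly admissible, so $(P_\sigma)$ gives
\[
|\nabla v(t,y)|+|\nabla\Gamma v(t,y)|\lessapprox Rn^{-\sigma}.
\]
Also $S_\lam b-By=S_\lam(b-By)$, because $S_\lam$ preserves linear functions. Hence, at the same points, $|\tu-Uy|+|S_\lam b-By|\le C\eta(t)/R$ up to a negligible error. Thus the right-hand side of \eqref{eq:dI} is $\lessapprox n^{-\sigma}\eta(t)$, again up to a negligible error. Integrating in time and using Proposition \ref{prop:affine} completes the proof.
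\end{proof}

\section{Breakdown: Proofs of the Main Theorems}\label{sect:proofs}

\subsection{Rate of loss: proof of Theorem \ref{thm:local}}
Part (i) is proved in Appendix \ref{app:local}. For (ii), let $M=M(\theta_0)$ and $0<\sigma<se^{-MT}$. Choose $M'>M$ and $s'<s$ with $\sigma<s'e^{-M'T}$. Apply Proposition \ref{prop:losing} to the constant sequence $\theta^n=\theta$, with $\tau_0=T$ and with $F_0$ chosen so that $F_0(z)\le2sz$ everywhere and $F_0(z)=2s'$ for $z\ge1$. Its hypothesis holds because $\omega(0,\lam)\le\lam^{2s}$. We obtain $\nrm{\lp_\lam\theta(t)}_{L^2}\lessapprox n^{-s'}$ whenever $\log\lam\ge e^{M'T}\log n$. Taking the largest such $n$ for each $\lam$ gives
\[
\sup_{t\le T}\nrm{\lp_\lam\theta(t)}_{L^2}\le\lam^{-s'e^{-M'T}+o(1)}\qquad(\lam\to\infty),
\]
which proves (ii). \qed

\subsection{Instability: proof of Theorem \ref{thm:instab}}
We first choose $\kappa>s-1$ and $0<\tau_1<\tau_0$ such that $Z$ is finite on $[0,\tau_0]$, $\tau_0L^{1-\mu}\le T$ for large $n$, and
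\begin{equation}\label{eq:choice}
rZ(\tau_1)>\kappa .
\end{equation}
If $\mu=1$, then $Z(\tau)=e^{M\tau}$, and the hypothesis allows this with $\tau_0=T$. If $\mu>1$, it is possible because $Z$ blows up in finite time and $L^{1-\mu}\to0$.

Define $g_n$ by \eqref{eq:data}. Then $\nrm{g_n}_{H^s}\le Cn^{s-1-\kappa}\to0$. Suppose that $\theta_0+g_n\in\cK(T,K,r)$ for infinitely many $n$. By Lemma \ref{lem:basic}, a subsequence of the corresponding solutions converges in $C([0,T];C^2)$, so the preceding section applies.

Let $R=R(T_1)$. By Lemma \ref{lem:rays}(iii), there is $1\le k_n'=n^{o(1)}$ with $R/k_n'\le|\Psi_{0,T_1}\xi|\le k_n'R$ for all $\xi\in\cC_n$. The symbol
\[
\chi_1(\xi)=\psi\big(\xi/(k_n'R)\big)-\psi\big(2k_n'\xi/R\big)
\]
is admissible at time $T_1$ and equals $1$ at these points. Proposition \ref{prop:amplitude} gives $I(T_1,\chi_1)=(1+o(1))n^{-\kappa}$. On the other hand, \eqref{eq:holder} gives
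\[
|I(T_1,\chi_1)|\le C(R/k_n')^{-r}\lessapprox n^{-rZ(\tau_1)}.
\]
This contradicts \eqref{eq:choice}. Hence $\theta_0+g_n\notin\cK(T,K,r)$ for all large $n$. \qed

\subsection{Genericity: proofs of Theorems \ref{thm:main} and \ref{thm:super}}
Let $\mu=1$. Let $\mathcal O(T,r)$ be the open set of Morse functions $f\in H^s$ with $re^{M(f)T}>s-1$. The set $\cK(T,K,r)\cap H^s$ is closed in $H^s$. By Theorem \ref{thm:instab} and the density of trigonometric polynomials, it contains no nonempty open subset of $\mathcal O(T,r)$. So $\cK(T,K,r)\cap\mathcal O(T,r)$ is nowhere dense.

Remove from the set of Morse functions the closures of these sets, for all rational $T>0$, rational $r\ge2$ and integer $K$. By Baire's theorem, what remains is a dense $G_\delta$. Let $\theta_0$ belong to it, and suppose that $\theta_0\in\cK(T,K,r)$ with $re^{M(\theta_0)T}>s-1$ for some real $T$, $K$ and $r\ge2$. We may decrease $T$ and $r$ to rational values, keeping $r\ge2$ and the strict inequality, and increase $K$ to an integer. This contradicts the choice of $\theta_0$. The cases $r=2$ and $r>2$ give the two assertions of Theorem \ref{thm:main}.

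Let $\mu>1$. By Theorem \ref{thm:instab}, each closed set $\cK(1/j,K,2)\cap X$, with $j,K\in\mathbb N$, has empty interior in $X$. For $X=C^\infty$, we use here that every neighborhood contains the smooth functions of some $H^s$ ball. The complement of the union of these sets is the dense $G_\delta$ required in Theorem \ref{thm:super}. \qed

\appendix

\section{Proof of Lemma \ref{lem:norm}}\label{app:norm}

A function $h$ that works at one time also works at nearby times, and the required inequality is preserved by convex combinations. Using a partition of unity in $t$, we may therefore assume that $f$ is independent of time.

Let $b=\nabla^\perp f$ and $H=H_b$. We identify functions homogeneous of degree zero with functions on $\Sigma=\TT^2\times S^1$, and we put $E=H\log|\xi|\in C(\Sigma)$. We argue by duality with invariant measures, as is customary in ergodic optimization \cite{Jen}. Suppose that no $h\in C^1(\Sigma)$ satisfies $E+Hh<M'$. By the Hahn--Banach theorem, there is a probability measure $\pi$ on $\Sigma$ with $\int E\,d\pi\ge M'$ which is \emph{stationary}, meaning that $\int Hh\,d\pi=0$ for all $h\in C^1(\Sigma)$.

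We use the following observation twice. Suppose that $\pi'$ is a finite stationary measure, and that $g\in C^1(\Sigma)$ satisfies $Hg=\pm Eg$ almost everywhere with respect to $\pi'$. Test with $\log(g^2+\eps)$ and with $h\eps/(g^2+\eps)$, and let $\eps\to0$. By dominated convergence, $\int_{g\ne0}E\,d\pi'=0$, and the restriction of $\pi'$ to $\{g=0\}$ is stationary.

First take $g_1=b\cdot\xi/|\xi|$. Since $H(b\cdot\xi)=0$, we have $Hg_1=-Eg_1$. Next take $g_2=\nabla f\cdot\xi/|\xi|$. On $\{g_1=0\}$, we have $\nabla f=g_2\,\xi/|\xi|$. The identity $(b\cdot\nabla)\nabla f=-(\nabla b)^T\nabla f$ then gives $Hg_2=Eg_2$ on this set. It follows that the restriction $\pi_0$ of $\pi$ to $\{\nabla f=0\}$ is stationary, and that $\int E\,d\pi_0\ge M'$.

On $\{\nabla f=0\}$, we have $H=A\xi\cdot\nabla_\xi$ with $A=-(\nabla b)^T$. This matrix is traceless, so $A^2=dI$, where $d=-\det\nabla^2f\le M(f)^2$. Let $Q=(|d|+\eps^2)|\xi|^2+|A\xi|^2$. Then
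\[
A\xi\cdot\nabla_\xi Q=2(2d_++\eps^2)\,\xi\cdot A\xi\le\frac{2d_++\eps^2}{\sqrt{|d|+\eps^2}}\,Q\le(2M(f)+\eps)Q .
\]
So $h=\frac12\log(Q/|\xi|^2)$ satisfies $E+A\xi\cdot\nabla_\xi h\le M(f)+\eps/2$ on this set. The function $h$ is only continuous in $y$. However, no $y$-derivative occurs on the support of $\pi_0$, so mollification shows that $\int A\xi\cdot\nabla_\xi h\,d\pi_0=0$. Hence $M'\le M(f)+\eps/2$, which is false for small $\eps$. Thus a $C^1$ function $h$ exists, and mollifying it gives a smooth one. \qed

\section{Proof of Theorem \ref{thm:local}(i)}\label{app:local}

We use a linearly decreasing exponent, as in \cite{CJNO}. Consider a Fourier--Galerkin approximation of \eqref{eq:ohk}, and let
\[
E(t)=\sum W|\hat\theta|^2,\qquad W=(10+|\xi|)^{2(s-\varkappa t)},\qquad 0\le\varkappa t\le\frac{s-3}2 .
\]
With subscripts denoting evaluation at $\xi_1,\xi_2,\xi_3$, we have
\[
\frac12\dot E=-\varkappa\sum\gamma W|\hat\theta|^2-\sum_{\xi_1+\xi_2+\xi_3=0}(\xi_1^\perp\cdot\xi_2)\,\gamma_1W_3\,\hat\theta_1\hat\theta_2\hat\theta_3 .
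\]
The factor $\xi_1^\perp\cdot\xi_2$ is alternating under permutations of the three frequencies. So $\gamma_1W_3$ may be replaced, up to sign, by
\[
\tfrac16\big[(\gamma_2-\gamma_1)(W_3-W_2)-(\gamma_3-\gamma_2)(W_2-W_1)\big].
\]
If $|\xi_1|\le|\xi_2|\le|\xi_3|$, then $|\xi_3|-|\xi_2|\le|\xi_1|$, and this expression is bounded by $C_s\gamma_2W_2|\xi_1|/|\xi_2|$. Hence
\[
\frac12\dot E\le\Big(C_s\sum|\xi|^2|\hat\theta|-\varkappa\Big)\sum\gamma W|\hat\theta|^2\le\big(C_s'E^{1/2}-\varkappa\big)\sum\gamma W|\hat\theta|^2 .
\]
If $\varkappa>C_s'\nrm{\theta_0}_{H^s}$, then $E$ is nonincreasing up to the time $T=(s-3)/(2\varkappa)$. The approximations are thus bounded in $H^{(s+3)/2}$, and a subsequence converges to a Lipschitz solution $\theta$.

Let $\theta'$ be another Lipschitz solution with the same datum, and let $u'$ be its velocity. Then $v=\theta'-\theta$ solves \eqref{eq:lin} with coefficients $u'$ and $b=\nabla^\perp\theta$. Therefore $\frac d{dt}\nrm v_{L^2}^2=\langle[\Gamma,b\cdot\nabla]v,v\rangle$. Since $\Div b=0$,
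\[
\big|\big(\gamma(|\xi|)-\gamma(|\xi'|)\big)\,\hat b(\xi-\xi')\cdot\xi'\big|\le|\xi-\xi'|\,|\hat b(\xi-\xi')| .
\]
The commutator is therefore bounded on $L^2$ by $\sum|\xi||\hat b|\le C\nrm\theta_{H^{(s+3)/2}}$. Gronwall's inequality gives $v=0$. \qed

\end{document}
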